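# Trap-Free Control Landscapes for Unitary Transformations: A Classification of Irreducible Dynamical Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local search for a quantum gate is reliable only if the fidelity has no suboptimal local maxima, or traps. Hsieh, Wu, Rabitz and Lidar found that two symmetry-restricted families of propagators have none, and later work found symmetries that do produce traps. We give a necessary and sufficient condition. An irreducible compact dynamical group is trap-free for all reachable gates, on the whole Hilbert space and on every ground space of its Hamiltonians, if and only if its representation is minuscule. In that case every critical point of fidelity strictly between zero and one has a direction of positive curvature. For gates on the whole space, free fermions are trap-free at every particle number, including in both time-reversal classes of the original analysis. Two or more free bosons in two or more modes always have traps.

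## 1. Introduction

Quantum gates are often designed by iteratively improving a fidelity. Whether this succeeds depends on the critical points of the fidelity, viewed as a *control landscape* over the attainable propagators. Symmetries of the Hamiltonian shrink that set and can change the landscape.

Let the attainable propagators form a compact connected group $G\subset U(N)$ acting irreducibly on $\mathbb C^N$, and let $\mathfrak h$ be the real space of its Hermitian generators. A gate is often needed only on a subspace [1]. We call $P$ a *register* if it projects onto the ground space of some Hamiltonian in $\mathfrak h$. For a target $W\in G$, the landscape function is

$$J(U)=\frac{|\operatorname{Tr}(PW^\dagger U)|}{\operatorname{Tr}P},\qquad U\in G. \tag{1}$$

The zero Hamiltonian gives $P=I$, the *full gate fidelity*. A *trap* is a local maximum with $J<1$.

Trace functions on the classical groups were studied by Frankel [2]. For $G=U(N)$, Dominy, Ho and Rabitz showed that (1) has no traps [3]. Hsieh, Wu, Rabitz and Lidar [4] proved that $\operatorname{Re}\operatorname{Tr}(W^\dagger U)$ has none on the symmetric and on the self-dual unitary matrices. On domains that contain all global phases, as these do, the positive local maxima of the real part correspond to the local maxima of the modulus. Without that freedom the real part has traps caused only by the unobservable phase [5,6], so we use the modulus.

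The closest earlier work is that of Wu, Hsieh and Rabitz [7]. They posed the problem for irreducible groups, proved that a spin $j\ge1$ has traps, and plotted examples for $SU(3)$. More recently, Wiedmann et al. [8] proved convergence on compact subgroups for a different cost, the expectation of a Hamiltonian in $\mathfrak h$. They use quasi-minuscule representations to ensure that ground states are reachable. Extreme values of adjoint characters are studied in [9,10].

These works leave open which symmetries preserve the trap-free topology. We prove three results.

**Theorem 1.** *The following are equivalent.*

- *(a) The representation of $G$ is minuscule.*
- *(b) For every register and every $W\in G$, the function $J$ has no traps.*
- *(c) For every register and every $W\in G$, the Hessian of $J$ has a positive eigenvalue at each critical point with $0<J<1$.*

**Theorem 2.** *The full gate fidelity already has traps in each of these cases.*

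- *(a) $G$ is simple up to a global phase, and its representation is nontrivial and self-dual with highest weight in the root lattice. This includes every nontrivial irreducible representation of $G_2$, $F_4$ and $E_8$.*
- *(b) $G$ is $U(d)$ acting on $k$ bosons, with $k,d\ge2$.*
- *(c) $G$ is nonabelian and all Dynkin labels exceed a constant that depends only on the root system.*

*On the other hand, the non-minuscule representation of $SU(3)$ with labels $(2,1)$ has no traps for $P=I$. Thus the registers cannot be omitted from Theorem 1(b).*

**Theorem 3.** *Consider $k$ free fermions in $d$ modes, $1\le k<d$, with the one-particle propagator and target restricted to the symmetric unitary matrices, or to the self-dual ones. The full gate fidelity has no traps, and its Hessian has a positive eigenvalue at each critical point with $0<J<1$.*

The two domains of [4] are the case $k=1$ of Theorem 3.

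Section 2 fixes notation. Sections 3 and 4 treat the first and second variations and prove (a)⇒(c)⇒(b) in Theorem 1. Section 5 proves (b)⇒(a). Sections 6 and 7 prove Theorems 2 and 3, and Section 8 gives conclusions.

## 2. Landscape Function, Domain and Registers

Left translation by $W^\dagger$ removes the target, so we set $W=I$. The function $J^2$ is analytic and not identically zero on the connected group $G$. Every local maximum therefore has $J>0$, which proves (c)⇒(b).

We use standard facts about compact groups and root systems [11–13]. Let $\mathfrak g=\mathfrak h+i\mathfrak h$, with inner product $\langle X,Y\rangle=\operatorname{Tr}X^\dagger Y$. Given a maximal abelian subspace $\mathfrak t\subset\mathfrak h$, normalize the root vectors so that $E_{-\alpha}=E_\alpha^\dagger$ and $H_\alpha=[E_\alpha,E_\alpha^\dagger]$ satisfies $\alpha(H_\alpha)=2$.

The representation is *minuscule* if every $H_\alpha$ has its spectrum in $\{0,\pm1\}$. Each root subalgebra $\mathfrak{su}(2)$ then acts by singlets and doublets only, so

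$$E_\alpha^2=0,\qquad E_\alpha E_\alpha^\dagger+E_\alpha^\dagger E_\alpha=H_\alpha^2. \tag{2}$$

Up to a global phase, the minuscule systems are the tensor products of independently controlled factors from this list [11]:

1. $SU(d)$ on $\Lambda^k\mathbb C^d$, which describes $k$ free fermions.
2. The compact symplectic group and $SO(2n)$, each on $\mathbb C^{2n}$.
3. The spinor representation of $\mathrm{Spin}(2n+1)$ and the half-spinor representations of $\mathrm{Spin}(2n)$. The latter describe matchgates at fixed parity.
4. The two 27-dimensional representations of $E_6$ and the 56-dimensional representation of $E_7$.

After a change of sign, a register $P$ projects onto the top eigenspace of some $K\in\mathfrak h$. Split $\mathfrak g=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$ according to the sign of the eigenvalue of $\operatorname{ad}K$. Then

$$\mathfrak n_+P=0,\qquad P\,\mathfrak n_-=0,\qquad[\mathfrak l,P]=0. \tag{3}$$

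The range of $P$ is irreducible under $\mathfrak l$. Indeed, by the Poincaré–Birkhoff–Witt theorem, a nonzero $\mathfrak l$-invariant subspace of it generates under $\mathfrak g$ only itself and vectors of lower $K$-eigenvalue, yet it must generate $\mathbb C^N$. In particular, the center of $\mathfrak l$ acts on the range of $P$ by scalars.

## 3. Critical Points

We show that each critical point with $J>0$ determines a Hamiltonian commuting with both $K$ and $U$. This section does not use (2).

For any matrix $X$, put

$$\omega(X)=\frac{\operatorname{Tr}(PUX)}{\operatorname{Tr}(PU)},\qquad \omega_0(X)=\frac{\operatorname{Tr}(PX)}{\operatorname{Tr}P}.$$

For $H\in\mathfrak h$,

$$\frac{J(Ue^{isH})^2}{J(U)^2}=1-2s\operatorname{Im}\omega(H)+s^2\left(|\omega(H)|^2-\operatorname{Re}\omega(H^2)\right)+O(s^3).$$

Thus $U$ is critical exactly when $\omega$ is real on $\mathfrak h$. The Hessian is then a negative multiple of

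$$Q(H)=\operatorname{Re}\omega(H^2)-\omega(H)^2. \tag{4}$$

We call a critical point *stable* if $J>0$ and $Q\ge0$. Cyclicity of the trace gives, for every matrix $Y$,

$$\omega(YZ)=\omega(U^\dagger ZU\,Y)\quad(Z\in\mathfrak l),\qquad\omega(YE)=0\quad(E\in\mathfrak n_+). \tag{5}$$

At a critical point there is a unique $M\in\mathfrak h$ with $\omega(X)=\operatorname{Tr}(MX)$ for all $X\in\mathfrak g$. We claim that

$$[M,K]=0,\qquad[M,U]=0. \tag{6}$$

By (5), $\omega$ vanishes on $\mathfrak n_+$. Being real on $\mathfrak h$, it also vanishes on $\mathfrak n_-=\mathfrak n_+^\dagger$, so $M\in\mathfrak l$.

Now consider $\omega'(X)=\omega(U^\dagger XU)=\operatorname{Tr}(PXU)/\operatorname{Tr}(PU)$. It is real on $\mathfrak h$ and vanishes on $\mathfrak n_-$ by (3), hence also on $\mathfrak n_+$. By (5) it agrees with $\omega$ on $\mathfrak l$. So $\omega'=\omega$ on $\mathfrak g$, which means $UMU^\dagger=M$. This proves (6).

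Let $\mathfrak m\subset\mathfrak g$ and $G_M\subset G$ be the centralizers of $M$. The group $G_M$ contains $U$, and it is connected because it is the centralizer of a torus. We shall use

$$\omega([X,Y])=\operatorname{Tr}([M,X]Y),\qquad X,Y\in\mathfrak g. \tag{7}$$

In particular, $\omega$ vanishes on every simple ideal of $\mathfrak m$.

## 4. Hessian Analysis for Minuscule Symmetries

Let the representation be minuscule and let $U$ be stable. We show in three steps that $J(U)=1$. Since $Q\ge0$, its zero set is a subspace that is $Q$-orthogonal to all of $\mathfrak h$.

**Step 1.** *Each simple ideal $\mathfrak s$ of $\mathfrak m$ either commutes with both $K$ and $U$, or satisfies $Q=0$ on $\mathfrak s\cap\mathfrak h$.*

Suppose the first alternative fails. We define a nonempty set of *active* roots of $\mathfrak s$.

- If $[K,\mathfrak s]\ne0$, choose $\mathfrak t$ containing $K$ and $M$. Call $\alpha$ active if $\alpha(K)\ne0$.
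- Otherwise $\mathfrak s\subset\mathfrak l$. Choose $\mathfrak t$ from a maximal torus of $G_M$ containing $U$, and write $U^\dagger E_\alpha U=u_\alpha E_\alpha$. Call $\alpha$ active if $u_\alpha\ne1$.

For every root of $\mathfrak s$, (7) gives $\omega(E_\alpha^\dagger E_\alpha)=\omega(E_\alpha E_\alpha^\dagger)$. For an active root this common value is zero. In the first case this holds because $E_\alpha$ or $E_\alpha^\dagger$ lies in $\mathfrak n_+$. In the second it holds because (5) gives $\omega(E_\alpha^\dagger E_\alpha)=u_\alpha\omega(E_\alpha E_\alpha^\dagger)$. By (2), $Q(H_\alpha)=0$ for every active $\alpha$.

The active roots span the same space as all roots of $\mathfrak s$. To see this, let $\beta$ be inactive and not orthogonal to some active $\alpha$. One of $\beta\pm\alpha$ is a root, and it is active, so $\beta$ lies in the span of the active roots. Every root thus lies in that span or is orthogonal to it, and simplicity of $\mathfrak s$ gives the assertion.

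It follows that $Q(H_\beta)=0$ for every root $\beta$ of $\mathfrak s$. By (2), the operators $E_\beta+E_\beta^\dagger$ and $i(E_\beta-E_\beta^\dagger)$ have the same square as $H_\beta$, so $Q$ vanishes on them too. Together with the $H_\beta$ they span $\mathfrak s\cap\mathfrak h$. This completes Step 1.

As a consequence,

$$Q(gHg^\dagger)=Q(H)\qquad(g\in G_M,\ H\in\mathfrak m\cap\mathfrak h). \tag{8}$$

It suffices to check this for the subgroups generated by the ideals of $\mathfrak m$. The center fixes $H$. An ideal of the first kind commutes with $PU$, so its subgroup preserves $\omega$. The subgroup of an ideal of the second kind changes $H$ only by a null vector of $Q$.

**Step 2.** *We have $\mathfrak l\subset\mathfrak m$.*

Choose $\mathfrak t$ containing $K$ and $M$. If the claim fails, some root vector $Z\in\mathfrak l$ satisfies $[M,Z]=\mu Z$ with real $\mu\ne0$. The $\mu$-eigenspace of $\operatorname{ad}M$ splits into irreducible $G_M$-modules, each a sum of root spaces. Let $\mathfrak v$ be the one containing $Z$, and define on it the Hermitian quadratic form

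$$q(X)=\operatorname{Re}\omega(XX^\dagger+X^\dagger X).$$

We first show that $q$ is positive definite. Let $E_\gamma$ be a highest weight vector of $\mathfrak v$. By (2) and (8), for all $g\in G_M$,

$$q(gE_\gamma g^\dagger)=Q(H_\gamma)+\omega(H_\gamma)^2=:c\,\|E_\gamma\|^2.$$

Here $c>0$, because (7) gives $\omega(H_\gamma)=\mu\|E_\gamma\|^2\ne0$.

A Hermitian form on an irreducible module is determined by its values on the orbit of a highest weight vector. This is the uniqueness of coherent-state symbols [14]. It holds because a highest weight vector tensored with a lowest weight vector generates $\mathfrak v\otimes\bar{\mathfrak v}$. Hence $q(X)=c\|X\|^2$ on all of $\mathfrak v$.

Now put $Z'=U^\dagger ZU\in\mathfrak v$ and $X=Z-Z'$. By (5), $\omega(X^\dagger Z)=\omega(Z'X^\dagger)$. Using this twice, and then (7),

$$\omega(XX^\dagger+X^\dagger X)=\omega(ZX^\dagger)-\omega(X^\dagger Z')=\omega([Z+Z',X^\dagger])=\mu\langle Z-Z',Z+Z'\rangle .$$

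The real part is $\mu(\|Z\|^2-\|Z'\|^2)=0$. Therefore $X=0$, so $Z'=Z$. But then (5) gives $\omega([Z,Z^\dagger])=0$, whereas (7) gives $\mu\|Z\|^2\ne0$. This contradiction completes Step 2.

**Step 3.** *$U$ acts on the range of $P$ as a phase.*

By Step 2 and (7), $\omega$ vanishes on $[\mathfrak l,\mathfrak l]$, as does $\omega_0$. The two agree on the center of $\mathfrak l$, which acts on the register by scalars. Hence $\omega=\omega_0$ on $\mathfrak l$.

Let $\alpha$ be a root of $\mathfrak m$ with $\alpha(K)>0$. Then $E_\alpha P=0$, and

$$0=\omega(H_\alpha)=\omega_0(H_\alpha)=\|E_\alpha^\dagger P\|^2/\operatorname{Tr}P .$$

So $E_{\pm\alpha}$ commute with $P$. Thus $\mathfrak m$ preserves the range of $P$, and so does $U\in G_M$. The action of $\mathfrak m$ there is irreducible, since $\mathfrak l\subset\mathfrak m$.

Let $\mathfrak s$ be a simple ideal on which $Q$ vanishes, and let $H_a$ be an orthonormal Hermitian basis of it. The Casimir operator $\sum_aH_a^2$ acts on the register as a real scalar, equal to $\operatorname{Re}\omega(\sum_aH_a^2)=\sum_aQ(H_a)=0$. Hence $\mathfrak sP=0$.

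All other simple ideals, and the center of $\mathfrak m$, commute with $U$. By Schur's lemma, $UP=e^{i\varphi}P$. So $J(U)=1$, which proves (a)⇒(c).

## 5. Control Landscape Topology for Non-Minuscule Symmetries

We now construct a trap for every non-minuscule representation. We first find three families of characters with traps, and then realize one of them on a register.

### Three families of real characters

Let $\chi$ be a nontrivial irreducible character of a compact simple group. Its modulus equals the dimension only at central elements. Suppose $\chi$ vanishes on the boundary of a nonempty open set $\Omega$ containing no central element. The maximum of $|\chi|$ on $\overline\Omega$ is positive by analyticity, so it is attained in $\Omega$ and is a trap. This applies to the following real characters.

**(i)** For $SU(2)$ with label $n\ge2$, we have $\chi=\sin((n+1)\theta)/\sin\theta$. Take $\pi/(n+1)<\theta<2\pi/(n+1)$. This case is in [7].

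**(ii)** If $\chi$ is real and the highest weight lies in the root lattice, take $\Omega=\{\chi<0\}$. This set is nonempty because $\chi$ has mean zero. It misses the center, which acts trivially. Adjoint representations belong to this family.

**(iii)** For $B_r$, $r\ge2$, with labels $(1,0,\dots,0,1)$, the decomposition of vector $\otimes$ spinor gives $\chi=\chi_{\rm spin}(\chi_{\rm vec}-1)$. Take $\Omega=\{\chi_{\rm vec}<1\}$. It is nonempty because $\chi_{\rm vec}$ has mean zero, and it misses the center, where $\chi_{\rm vec}=2r+1$.

### Passing from a subdiagram to the group

Fix simple roots $\alpha_j$, and let $\lambda_j$ be the Dynkin labels of the highest weight $\lambda$. For a connected subdiagram $\Sigma$, choose $K\in\mathfrak t$ with $\alpha_j(K)=0$ for $j\in\Sigma$ and $\alpha_j(K)=1$ otherwise. The register then carries the irreducible representation of the simple subgroup $G_\Sigma$ with labels $(\lambda_j)_{j\in\Sigma}$. Call its character $\chi_\Sigma$.

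*If $\chi_\Sigma$ is real and $|\chi_\Sigma|$ has a trap at $u\in G_\Sigma$, then $u$ is a trap of $J$ on $G$.*

Let $L$ be the centralizer of $K$ in $G$. It is locally the product of $G_\Sigma$ and a torus acting on the register by phases, so $u$ is a local maximum of $J$ on $L$.

Put $\mathfrak n_0=\{Y\in\mathfrak n_+:Y^\dagger P=0\}$, and let $\mathfrak n_1$ be its orthogonal complement in $\mathfrak n_+$. Points near $u$ have the form

$$U=l\,e^{i(Y+Y^\dagger)}e^{i(Y_0+Y_0^\dagger)},$$

with $l\in L$ near $u$ and with $Y\in\mathfrak n_1$, $Y_0\in\mathfrak n_0$ small. The last factor acts as the identity on the register. Writing $\omega_l$ for $\omega$ at the point $l$, (3) gives, uniformly in $l$,

$$\operatorname{Tr}(PU)=\operatorname{Tr}(Pl)\left(1-\tfrac12\omega_l([Y,Y^\dagger])+O(\|Y\|^3)\right).$$

Since $\chi_\Sigma$ is real, $u$ is a critical point of $\chi_\Sigma$ itself. So $\omega_u$ vanishes on $[\mathfrak l,\mathfrak l]$. It also vanishes on $\mathfrak n_\pm$ by (3), and it agrees with $\omega_0$ on the center of $\mathfrak l$. Hence $\omega_u=\omega_0$ on $\mathfrak g$, and

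$$\omega_u([Y,Y^\dagger])=\|Y^\dagger P\|^2/\operatorname{Tr}P$$

is positive definite on $\mathfrak n_1$. By continuity, $J(U)\le J(l)\le J(u)<1$ near $u$, as claimed.

### Choice of the subdiagram

Some simple factor of $G$ acts by a non-minuscule representation. We work in its diagram, numbered as in [11]. If some $\lambda_j\ge2$, then $\Sigma=\{j\}$ gives (i). Assume now that all labels are $0$ or $1$.

- **$G_2$, $F_4$, $E_8$.** The whole diagram gives (ii).
- **$B_r$, $r\ge2$.** If $\lambda_r=0$, the whole diagram gives (ii). Otherwise, since $\lambda$ is not the spinor weight, there is a largest $j<r$ with $\lambda_j=1$. Then $\{j,\dots,r\}$ gives (iii).
- **$C_r$, $r\ge3$.** The largest $j$ with $\lambda_j=1$ is at least $2$. If $\lambda_{j-1}=0$, the weight restricted to $\{j-1,\dots,r\}$ is a root, which gives (ii). If $\lambda_{j-1}=1$, then $\{j-1,j\}$ gives the adjoint representation of $A_2$ when $j<r$, and (iii) when $j=r$.
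- **$A_r$, $D_r$, $E_6$, $E_7$ with at least two nonzero labels.** A shortest path joining two such nodes carries an adjoint representation of type $A$.
- **$D_r$, $E_6$, $E_7$ with one nonzero label, at a non-minuscule node $j$.** The following subdiagrams carry adjoint representations.

| Diagram | Node $j$ | $\Sigma$ | Type of $\Sigma$ |
|---|---|---|---|
| $D_r$ | $2\le j\le r-2$ | $\{j-1,\dots,r\}$ | $D_{r-j+2}$ |
| $E_6,E_7$ | 2 | $\{1,\dots,6\}$ | $E_6$ |
| $E_6,E_7$ | 3 | $\{1,\dots,5\}$ | $D_5$ |
| $E_6,E_7$ | 4 | $\{2,\dots,5\}$ | $D_4$ |
| $E_6,E_7$ | 5 | $\{2,\dots,6\}$ | $D_5$ |
| $E_7$ | 6 | $\{2,\dots,7\}$ | $D_6$ |
| $E_7$ | 1 | $\{1,\dots,7\}$ | $E_7$ |

Every fundamental weight of $A_r$ is minuscule, so these cases are exhaustive. This proves (b)⇒(a) and completes Theorem 1.

## 6. Control Landscape Topology for the Full Gate Fidelity

We now set $P=I$ and prove Theorem 2. Part (a) is family (ii) above. For the other parts, note that $J$ is a class function. A local maximum on a maximal torus is therefore a local maximum on $G$.

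### Bosons

Divide the modes into sets $A$ and $B$ of sizes $a=\lfloor d/2\rfloor$ and $b=d-a$. Write $\hat n_j$ for the number operators and $\hat n_A,\hat n_B$ for their sums over these sets. For the one-particle propagator $\operatorname{diag}(zI_a,I_b)$ with $|z|=1$, the $k$-boson trace is

$$F(z)=\sum_{j=0}^k\binom{a+j-1}{j}\binom{b+k-j-1}{k-j}z^j .$$

This is the coefficient of $\zeta^k$ in $(1-z\zeta)^{-a}(1-\zeta)^{-b}$. With $D=z\,d/dz$, the ratio of consecutive coefficients gives

$$D(b+k-D)F=z(a+D)(k-D)F. \tag{9}$$

We first find $z=e^{2i\phi}$, $0<\phi<\pi$, such that $F\ne0$ and $\nu=\omega(\hat n_A)=DF/F$ lies in $[0,k]$. We use the Gegenbauer polynomials, defined by $\sum_kC_k^{(a)}(x)\zeta^k=(1-2x\zeta+\zeta^2)^{-a}$. Their zeros are simple and lie in $(-1,1)$.

- If $b=a$, then $F=e^{ik\phi}C_k^{(a)}(\cos\phi)$. Choose $\cos\phi$ to be a zero of the derivative of $C_k^{(a)}$, which exists since $k\ge2$. Then $F\ne0$ and $\nu=k/2$.
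- If $b=a+1$, then $F'=ae^{i(k-1)\phi}C_{k-1}^{(a+1)}(\cos\phi)$. Choose a zero of $F'$. There $F\ne0$, because (9) is a regular second-order equation for $z\ne0,1$. So $\nu=0$.

By symmetry within the blocks, every $\omega(\hat n_j)$ is real, so the point is critical on the torus. Solving (9) for $D^2F/F$ and using $\operatorname{Re}(1-z)^{-1}=\tfrac12$ gives

$$Q(\hat n_A)=Q(\hat n_B)=\nu(k-\nu)+\tfrac12\big(b\nu+a(k-\nu)\big)>0 .$$

The same symmetry splits $Q$ into the global phase, the direction $\hat n_A$, and the traceless diagonal directions of each block. On each of the last two spaces, $Q$ is a multiple of the Euclidean form.

If $a\ge2$, the average of $(\hat n_1-\hat n_2)^2$ over the states of $j$ bosons in $a$ modes is $2j(j+a)/(a(a+1))$. Hence

$$Q(\hat n_1-\hat n_2)=\frac{2\left(Q(\hat n_A)+\nu^2+a\nu\right)}{a(a+1)}>0 .$$

The same holds in $B$, with $b$ and $k-\nu$ in place of $a$ and $\nu$. The point is thus a strict local maximum on the torus modulo phase. Since $z\ne1$, it is a trap.

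### Large labels

Let $\mathcal W$ be the Weyl group, $r$ the semisimple rank, $p$ the number of positive roots, $h$ their greatest height, and $\rho$ their half-sum. Use the coordinates $\theta_j=\alpha_j(\theta)$, with dual basis $e_j$. Weyl's formula reads $|\chi|=|\Psi|/|\Delta|$, where

$$\Psi(\theta)=\sum_{w\in\mathcal W}\det(w)\,e^{i\,w(\lambda+\rho)(\theta)},\qquad\Delta(\theta)=\prod_{\alpha>0}2\sin\frac{\alpha(\theta)}2 .$$

We construct a box on whose boundary $\Psi$ is small. Put $\epsilon=2^{-p}/(8|\mathcal W|)$. Dirichlet's simultaneous approximation theorem gives an integer $R$, independent of $\lambda$, with the following property. For any $\tau_0>0$ there is $\tau\in\{\tau_0,2\tau_0,\dots,R\tau_0\}$ such that

$$\left|e^{i\tau\,w(\lambda+\rho)(e_j)}-1\right|\le\epsilon\qquad\text{for all }w,j .$$

Take $\tau_0=\pi/(2Rh)$ and $\mathcal B=[\tau,2\tau]^r$. On $\mathcal B$, each $\alpha(\theta)$ with $\alpha>0$ lies in $(0,\pi]$ and varies by at most a factor of two. So $\mathcal B$ contains no central element, and $\Delta$ varies on it by at most a factor $2^p$.

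The function $\Psi$ vanishes on each hyperplane $\theta_j=0$. Translating by $\tau e_j$ or $2\tau e_j$ shows that $|\Psi|\le2\epsilon|\mathcal W|=2^{-p}/4$ on $\partial\mathcal B$.

For $w\ne1$, write $\lambda+\rho-w(\lambda+\rho)=\sum_jc_j\alpha_j$. Applying a reduced word for $w$ one reflection at a time shows that some $c_j$ exceeds $\lambda_{\min}=\min_i\lambda_i$. The average of $e^{-i\sum c_j\theta_j}$ over $\mathcal B$ therefore has modulus at most $2/(\tau_0\lambda_{\min})$.

If $\lambda_{\min}\ge4|\mathcal W|/\tau_0$, the average of $\Psi e^{-i(\lambda+\rho)(\theta)}$ over $\mathcal B$ thus has modulus at least $\tfrac12$. So $|\Psi|\ge\tfrac12$ somewhere in $\mathcal B$, and $|\chi|$ is larger there than anywhere on $\partial\mathcal B$. The maximum over $\mathcal B$ is interior and is a trap.

### An exception for $SU(3)$

The 15-dimensional representation with labels $(2,1)$ is one of those plotted in [7]. Let $x$ be the trace in the defining representation. The decomposition $\mathbf 6\otimes\bar{\mathbf 3}=\mathbf{15}\oplus\mathbf 3$ gives $\chi=(x^2-\bar x)\bar x-x$. With $u=|x|^2$ and $v=\operatorname{Re}x^3$,

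$$|\chi|^2=u(u-1)^2+u^2-2(u-1)v .$$

The trace identifies the conjugacy classes with a deltoid region in the plane, and $(u,v)$ parametrizes its quotient by dihedral symmetry. It therefore suffices to find the local maxima on

$$0\le u\le9,\qquad|v|\le u^{3/2},\qquad8v\ge u^2+18u-27 .$$

For $u<1$, the function increases with $v$, so a local maximum must have $v=u^{3/2}$. On that curve $|\chi|=s+s^2-s^3$ with $s=\sqrt u$, which is strictly increasing.

For $u>1$, it decreases with $v$, so a local maximum must have $8v=u^2+18u-27$. Along that curve,

$$\frac{d}{du}|\chi|^2=\tfrac14(3u-7)^2,$$

so the function increases strictly from $(u,v)=(1,-1)$ to the global maximum at $u=9$.

For $u=1$, it is constant in $v$, and its $u$-derivative $2-2v$ is positive for $-1<v<1$. The endpoint $v=1$ is a limit of points that have the same value and are not local maxima, so it is not one either. This completes Theorem 2.

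## 7. Control Landscape Topology with Time-Reversal Symmetry

Let $\Theta$ be antiunitary, with $\Theta^2=\pm1$ and $\Theta G\Theta^{-1}=G$, and put $U^\Theta=\Theta U^\dagger\Theta^{-1}$. Suppose the Hamiltonian commutes with $\Theta$ and the pulse is symmetric about its midpoint in time. The propagator is then $U^\Theta U$, where $U$ is the propagator of the first half. Following [4], we take the domain to be

$$\mathcal D=\{U^\Theta U:U\in G\},$$

and we keep $P=I$. A target $W=V^\Theta V$ is removed by the diffeomorphism $S\mapsto(V^\Theta)^{-1}SV^{-1}$. As in Section 2, every local maximum has $J>0$.

Let $\mathfrak a$ be a maximal abelian space of Hamiltonians in $\mathfrak h$ that commute with $\Theta$. By the Cartan decomposition [13], every point of $\mathcal D$ can be moved into the torus $e^{i\mathfrak a}\subset\mathcal D$ by a conjugation preserving $\mathcal D$ and $J$. It is enough to show that every stable point of $J$ on this torus has $J=1$.

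### Real symmetric Hamiltonians

Here $\mathfrak a$ consists of all diagonal one-particle Hamiltonians, so it is maximal abelian in $\mathfrak h$. The argument applies to any minuscule system with this property.

At a point of the torus, $\omega$ is invariant under conjugation by the torus. So it vanishes on root vectors, and $Q$ splits into $\mathfrak a$ and the root planes. By (2),

$$Q(cE_\alpha+\bar cE_\alpha^\dagger)=|c|^2\operatorname{Re}\omega(H_\alpha^2)\ge|c|^2Q(H_\alpha).$$

A point that is stable on the torus is therefore stable on $G$, and Section 4 gives $J=1$.

### Symplectic Hamiltonians

Now the trace is the elementary symmetric polynomial $e_k(z_1,\dots,z_d)$, with the unimodular $z_j$ equal in Kramers pairs. Fewer directions are available, so a separate argument is needed. Since $|e_k|=|e_{d-k}|$ on the torus, assume $k\le d/2$.

We use the following bound, proved by a ratio induction of the kind used by Heilmann and Lieb [15]. Let $0<t<1$, and let $y$ have $a$ entries equal to $1$ and $b'$ further unimodular entries. Then for $\ell\ge0$,

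$$\frac\ell t<\frac a{1+t}-\frac{b'}{1-t}\quad\Longrightarrow\quad e_\ell(y)\ne0\ \text{ and }\ \left|\frac{e_{\ell-1}(y)}{e_\ell(y)}\right|<t. \tag{10}$$

For $\ell=0$ this is trivial, as $e_{-1}=0$. For $\ell\ge1$, let $y^{(i)}$ be $y$ with its $i$th entry deleted. The hypothesis holds for $y^{(i)}$ and $\ell-1$, because $1/t>1/(1+t)$. By induction, $R_i=e_{\ell-2}(y^{(i)})/e_{\ell-1}(y^{(i)})$ satisfies $|R_i|<t$. Hence $e_{\ell-1}(y)=e_{\ell-1}(y^{(i)})(1+y_iR_i)\ne0$. Euler's identity now gives

$$\operatorname{Re}\frac{\ell\,e_\ell(y)}{e_{\ell-1}(y)}=\sum_i\operatorname{Re}\frac{y_i}{1+y_iR_i}\ge\frac a{1+t}-\frac{b'}{1-t}>\frac\ell t,$$

which proves (10).

Suppose a stable point has eigenvalues that are not all equal. Put

$$n_j=\omega(\hat n_j)=z_je_{k-1}(z^{(j)})/e_k(z).$$

Equal eigenvalues have equal $n_j$, so criticality makes every $n_j$ real. From the definition of $e_k$,

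$$z_j\,\omega\big(\hat n_i(1-\hat n_j)\big)=z_i\,\omega\big(\hat n_j(1-\hat n_i)\big).$$

For $z_i\ne z_j$ this yields

$$\operatorname{Re}\omega(\hat n_i\hat n_j)=\operatorname{Re}\frac{z_in_j-z_jn_i}{z_i-z_j}=\frac{n_i+n_j}2. \tag{11}$$

Among the classes of modes with equal eigenvalue, let $A$ be one whose common value $f$ of $n_j$ is largest. Use the global phase to make its eigenvalue $1$. Let $B$ be the complement, $g$ the mean of $n_j$ over $B$, and $a,b$ the two sizes. Then $af+bg=k$, so $f>0$ and $g\le k/d\le\tfrac12$.

The direction $\hat n_A=k-\hat n_B$ lies in $\mathfrak a$. By (11),

$$0\le Q(\hat n_A)=ab\left(fg-\frac{f+g}2\right),\qquad\text{that is,}\qquad(1-2f)(1-2g)\ge1 .$$

Both factors are positive and the first is less than $1$, so $g<0$. Write $g=-t/(1-t)$ with $0<t<1$. The inequality becomes $f\le t/(1+t)$, and therefore

$$\frac kt\le\frac a{1+t}-\frac b{1-t}.$$

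For each $j\in B$, (10) now applies to $y=z^{(j)}$ with $\ell=k$ and $b'=b-1$. So $w_j=z_je_{k-1}(z^{(j)})/e_k(z^{(j)})$ has modulus less than $t$, and

$$|n_j|=\left|\frac{w_j}{1+w_j}\right|<\frac t{1-t}=|g| .$$

This is impossible, since $g$ is the mean of these numbers. All eigenvalues are therefore equal and $J=1$, which completes Theorem 3.

### Other antiunitary symmetries

The choice of $\Theta$ matters. Take the minuscule group $G=U(1)\cdot SO(6)$, and let $\Theta$ be complex conjugation followed by $\eta=\operatorname{diag}(1,1,-1,-1,-1,-1)$. Each point of $\mathcal D$ is uniquely $e^{i\varphi}\eta R$, with $R$ a real symmetric involution of the same signature as $\eta$. The trace of $\eta R$ ranges over $[-2,6]$, and its minimum is a trap with $J=1/3$.

## 8. Conclusions

The minuscule representations are exactly the irreducible dynamical symmetries under which every reachable gate, on every register, has a trap-free landscape. They include number-conserving free fermions, matchgates at fixed parity, and representations of $E_6$ and $E_7$. The two trap-free classes of [4] persist at every fermion number. Traps are nevertheless the typical case: for a fixed root system, the highest weights with a trap-free full gate fidelity have density zero, by Theorem 2(c).

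The analysis is kinematic, like that of [4]. The traps found here persist under any continuous parametrization by controls that reaches both them and the target. The absence of traps carries over wherever the map from controls to the landscape domain is a submersion. We have not treated reducible groups or unreachable targets. For $P=I$ alone the classification remains incomplete, since we do not know whether the $SU(3)$ exception and its conjugate are the only non-minuscule trap-free representations of simple groups.
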